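# Noether's theorem and its converse in the Covariant Phase Space with boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margalef-Bentabol and Villaseñor associated a presymplectic form with a local action on a space-time with boundary, and proved that a subclass of the symmetries, the $\underline{\mathrm d}$-symmetries, are Hamiltonian. They considered it unlikely that all symmetries are. We prove that every local symmetry is a $\underline{\mathrm d}$-symmetry, and hence Hamiltonian. This holds on arbitrary fibre bundles and in any order, without decomposability or cohomological hypotheses.

We then prove a converse for regular theories, gauge theories included. The vector fields that satisfy the Hamilton equation at the level of currents are, on shell, exactly those that preserve the action up to a boundary term quadratic in the natural boundary conditions. This term disappears when those conditions can be solved and are imposed on the fields from the start. In general it cannot be removed: the string with free ends has an infinite-dimensional family of Hamiltonian vector fields that come from no symmetry.

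## 1 Introduction

Consider a field theory on $M=[t_i,t_f]\times\Sigma$, where $\Sigma$ may have a boundary. The Covariant Phase Space (CPS) methods attach to a local action $S$ a space of solutions $\mathrm{Sol}(S)$ with a presymplectic form $\Omega_S$. Three classes of vector fields then appear. A *symmetry* changes $S$ only by integrals over the initial and final hypersurfaces. A *$\underline{\mathrm d}$-symmetry* changes the pair of bulk and boundary Lagrangians by an exact pair. A *Hamiltonian* vector field is generated by a charge through $\Omega_S$. Margalef-Bentabol and Villaseñor [1, §3.6] established the diagram
$$\mathrm{Sym}(S)\ \supset\ \mathrm{Sym}_{\mathrm d}(S)\ \longrightarrow\ \mathrm{Ham}(S).$$
They assume that the boundary part of the variation is "decomposable". In order to attach their structures to the action itself, they also assume that the fibres are contractible. They ask whether all symmetries are Hamiltonian, and expect a negative answer.

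This paper determines how the three classes are related.

1. On any fibre bundle, and without decomposability, $\mathrm{Sym}(S)=\mathrm{Sym}_{\mathrm d}(S)$. Thus every symmetry has a global Noether current and is Hamiltonian (Theorem 3.6).
2. For regular theories, the vector fields that are Hamiltonian at the level of currents are, on shell, exactly the *quasi-symmetries*. These preserve the action up to a term quadratic in the natural boundary conditions (Theorem 4.5).
3. If the natural boundary conditions can be solved and are imposed in advance, quasi-symmetries become symmetries (Corollary 4.6). If they are not imposed, the naive converse of Noether's theorem is false (Proposition 5.1).
4. For theories such as sigma models and Yang–Mills with free boundary values, every conserved current comes from a quasi-symmetry (Theorem 4.7).

Throughout, $\Sigma$ is compact and the boundary conditions imposed in advance are in solved form (Definition 2.1). Section 5 shows that some restriction of the latter kind is needed.

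### 1.1 State of the art

The variational bicomplex is studied in [4, 5], and its use in the CPS goes back to [6]. Without boundary, the converse of Noether's theorem for regular theories is classical [7, 8]. Vector fields that merely preserve the Euler–Lagrange form may lack a global current, because of a cohomological obstruction [9]. Our first result says that this obstruction always vanishes for symmetries of the action on $[t_i,t_f]\times\Sigma$.

Boundaries were treated by Harlow and Wu [10] and, through the relative complex of Bott and Tu [11], in [1]. The resulting form was compared with the canonical one in [2]. The recent account [3] again raises the question for all symmetries and treats the $\mathrm d$-symmetries. Regarding normal derivatives as independent boundary fields is an idea of Vinogradov, Moreno and Stypa (see [12]), and we adopt it.

The closest converse with boundary that we know is due to Troessaert [13, Theorems 2.10 and 2.11]. It is proved for unconstrained actions in Hamiltonian form, with constant symplectic matrix and time-independent boundary conditions, and for generators whose flow preserves those conditions off shell. Charges in the $L_\infty$ setting are studied in [14].

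### 1.2 Structure of the paper

Section 2 sets up the fields and the relative bicomplex. Section 3 proves that all symmetries are Hamiltonian, and Section 4 proves the converse statements. Section 5 contains the free string and examples that test the hypotheses.

## 2 Mathematical background

### 2.1 The space-time and the fields

Let $\Sigma$ be a compact oriented manifold of dimension $n-1\ge1$, with possibly empty boundary. Put $I=[t_i,t_f]$, $M=I\times\Sigma$ and $N=I\times\partial\Sigma$. The *lids* are $\Sigma_i=\{t_i\}\times\Sigma$ and $\Sigma_f=\{t_f\}\times\Sigma$. Let $E\to M$ be any fibre bundle. We take its fibres connected, which is no loss because a section selects a component of each fibre.

Fix a collar of $\partial\Sigma$ with coordinate $x\ge0$, a trivialization of $E$ along $x$, and a linear connection $\nabla$ on the vertical bundle of $E$. A section $\phi$ has normal derivatives
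$$u_0=\phi|_N,\qquad u_j=\nabla_x^{\,j-1}\partial_x\phi|_N\quad(j\geq1).$$
The tuple $\nu_m\phi=(u_0,\dots,u_m)$ is a section of a bundle $E_m\to N$.

**Definition 2.1.** A *solved boundary condition* consists of an integer $m\ge0$, a closed subbundle $B\subset N\times\mathbb R^p$ with connected fibres, and possibly nonlinear differential operators of finite order on $N$,
$$\sigma:\Gamma(B)\to\Gamma(E_m),\qquad \tau:\Gamma(E_m)\to C^\infty(N,\mathbb R^p),\qquad \tau\circ\sigma=\mathrm{id},$$
such that the component $\sigma_0$ is a bundle map $B\to E|_N$. The space of fields, assumed non-empty, is
$$\mathcal F=\{\phi\in\Gamma(E): \nu_m\phi=\sigma(f)\text{ for some }f\in\Gamma(B)\}.$$
Its tangent space $T_\phi\mathcal F$ consists of the variations that satisfy the linearized condition.

Thus $f$ lists the boundary data that remain free. Taking $m=0$ and $B=E|_N$ imposes nothing, and a smaller $B$ gives full or partial Dirichlet conditions. Neumann and Robin conditions are solved for $u_1$. Any other local condition $C(\phi)=0$ can be handled by enlarging the theory with a multiplier field $\lambda$ and a boundary term $\lambda\, C$.

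We write $B_l\to N$ for the bundle whose sections are $f_l=(f,u_{m+1},\dots,u_{m+l})$.

**Lemma 2.2.**

(a) Every finite jet of $E$ over $M\setminus N$, and every finite jet of $B_l$, is attained by some $\phi\in\mathcal F$.

(b) Every variation $v$ of $f_l$ is induced by some $W(v)\in T_\phi\mathcal F$ that is linear in $v$ and vanishes on each open time interval on which $v$ vanishes.

(c) Every $V\in T_\phi\mathcal F$ is the velocity of a curve in $\mathcal F$, which is constant near a lid if $V$ vanishes near it. Moreover, $V$ agrees near one lid with a tangent vector that vanishes near the other.

*Proof.* Let $\chi(x)$ be a cutoff equal to $1$ near $x=0$. Displacing a section by $\chi x^jw/j!$, with a fibrewise exponential map, keeps $u_0,\dots,u_{j-1}$ and displaces $u_j$ by $w$. So the normal derivatives of sections, and of variations, can be prescribed one after another and locally along $N$. This gives (b).

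Since the fibres are connected, a section of $E$ or $B$ can be deformed near a point until it has a given jet there. For $B$, extend the induced deformation of $u_0$ over the collar and then adjust $u_1,\dots,u_{m+l}$. This gives (a).

For (c), let $v$ be the variation of $f$ induced by $V$, and let $f_\epsilon$ be a curve with velocity $v$. Adjust $\exp_\phi(\epsilon V)$ so that its normal jet is $\sigma(f_\epsilon)$. The adjustment is $O(\epsilon^2)$. For the last claim take $\eta\,(V-W(v))+W(\eta v)$, with a cutoff $\eta(t)$. ∎

### 2.2 The relative bicomplex

Let $\Omega^{r,s}$ be the forms of finite order on $J^\infty E$ with horizontal degree $r$ and vertical degree $s$. Let $\overline\Omega^{r,s}$ be the union over $l$ of the same spaces for $B_l\to N$. As in [1], the horizontal and vertical differentials $\mathrm d$ and $\delta$ commute.

Restricting to $N$ and substituting the boundary condition gives a map of bicomplexes $\jmath^*:\Omega\to\overline\Omega$. It is surjective on functions: extend a function of the jet of $f$ to all $\mathbb R^p$-valued $f$, substitute $f=\tau(\nu_m\phi)$, and extend off $N$. Following [1], set
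$$\underline\Omega^{r,s}=\Omega^{r,s}\oplus\overline\Omega^{r-1,s},\qquad \underline{\mathrm d}(\alpha,\bar\alpha)=(\mathrm d\alpha,\ \jmath^*\alpha-\mathrm d\bar\alpha),\qquad \int_{\underline M}(\alpha,\bar\alpha)=\int_M\alpha-\int_N\bar\alpha .$$
With the analogous integral over $\underline\Sigma=(\Sigma,\partial\Sigma)$, Stokes' theorem reads
$$\int_{\underline M}\underline{\mathrm d}\,\underline\alpha=\int_{\underline\Sigma_f}\underline\alpha-\int_{\underline\Sigma_i}\underline\alpha,\qquad \int_{\underline\Sigma}\underline{\mathrm d}\,\underline\zeta=0. \tag{1}$$

A pair in $\underline\Omega^{n,1}$ is a *source form* if its bulk part contains no derivative of $\delta\phi$ and its boundary part no derivative of $\delta f_l$. A *differential ideal* is an ideal of functions that is closed under total derivatives.

**Lemma 2.3.**

(a) For $s\ge1$ and $r<n$, every $\underline{\mathrm d}$-closed element of $\underline\Omega^{r,s}$ is exact. For $r=0$ this means that it is zero.

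(b) Every $\underline\alpha\in\underline\Omega^{n,1}$ equals $\operatorname{src}\underline\alpha+\underline{\mathrm d}\,\underline\gamma$ for a unique source form $\operatorname{src}\underline\alpha$. This form vanishes along $\phi$ if and only if $\int_{\underline M}\underline\alpha(\phi;V)=0$ for all $V\in T_\phi\mathcal F$ vanishing near the lids.

(c) Let $\mathcal K,\overline{\mathcal K}$ be bulk and boundary differential ideals with $\jmath^*\mathcal K\subset\overline{\mathcal K}$. If $\underline\alpha$ has coefficients in them, so do $\operatorname{src}\underline\alpha$ and a suitable $\underline\gamma$.

(d) For forms on the lid $\underline\Sigma_i$, (a) holds with $n-1$ in place of $n$. An $(n-1,1)$-form on $\underline\Sigma_i$ is exact if its integral is zero for all $\phi$ and all $V$ vanishing near $\Sigma_f$.

*Proof.* For a single bundle over a $q$-manifold, closed $(r,s)$-forms with $r<q$ and $s\ge1$ are exact, and each $(q,1)$-form is a source form plus an exact one [4, 5]. We recall the reason. If $\alpha$ has order $k$ in its first variation, with symbol $a(\xi)$, then $\mathrm d\alpha$ has symbol $\xi\wedge a(\xi)$ in order $k+1$. This Koszul complex has an algebraic contracting homotopy except at $(k,r)=(0,q)$. So the order can be lowered repeatedly by subtracting exact forms, and one antisymmetrizes at the end. The argument is unaffected by corners of the base, and it keeps the coefficients in any differential ideal.

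Apply this first to the bulk part, obtaining a potential $\gamma$, and then to $\bar\alpha-\jmath^*\gamma$ on some $B_l$. This proves (a), (c) and the existence in (b).

By (1), exact terms do not contribute to the integral in (b). Testing with $V$ supported in the interior, and then with $V=W(v)$, proves the vanishing criterion. Uniqueness follows from Lemma 2.2(a).

On the lid, the forms are those of the relative bicomplex over $(\Sigma,\partial\Sigma)$ of the bundles of time jets of $E$ and $B_l$. The same proof gives (d), now with test variations that have arbitrary time jets on $\Sigma_i$. ∎

Let $H^\bullet(E,B)$ be the cohomology of the mapping cone of $\sigma_0^*$ on ordinary differential forms. Let $\mathbf d=\underline{\mathrm d}+(-1)^r\delta$ be the total differential of $\underline\Omega$.

**Lemma 2.4.** The cohomology of $\mathbf d$ is $H^\bullet(E,B)$, and pullback to $\underline\Sigma_i$ induces an isomorphism on it. For $r<n$, the $\underline{\mathrm d}$-cohomology of $\underline\Omega^{\bullet,0}$ in degree $r$ is $H^r(E,B)$.

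*Proof.* The total complex is the cone of $\jmath^*$ between the de Rham complexes of the jet spaces. The projections of these spaces to $E$ and $B$ have contractible fibres, and the same holds over the lid. The inclusions $E|_{\Sigma_i}\subset E$ and $B|_{\partial\Sigma_i}\subset B$ are homotopy equivalences. The five lemma gives the first claim.

By Lemma 2.3(a), the subcomplex with $s\ge1$ has no cohomology in total degree at most $n$. This gives the second claim. ∎

A *local vector field* on $\mathcal F$ is an evolutionary vector field $X$ of finite order with $X_\phi\in T_\phi\mathcal F$ for all $\phi\in\mathcal F$ (compare [1, Appendix A]). The operators $\iota_X$ and $\mathcal L_X=\iota_X\delta+\delta\iota_X$ act on $\underline\Omega$ and commute with $\underline{\mathrm d}$.

## 3 Geometric structures in CPS

### 3.1 Action

**Definition 3.1.** A *local action* is a function $S=\int_{\underline M}\underline L$ on $\mathcal F$, with $\underline L=(L,\bar\ell)\in\underline\Omega^{n,0}$. A *lid term* is a sum of integrals of local densities over the lids and their boundaries.

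A density on one lid extends to $M$ and can be cut off before the other lid. So, by (1), the lid terms are exactly the functions $\int_{\underline M}\underline{\mathrm d}\,\underline\kappa$ with $\underline\kappa\in\underline\Omega^{n-1,0}$.

**Theorem 3.2.** For every bundle $E$ and every $\underline\Lambda\in\underline\Omega^{n,0}$,
$$\boxed{\ \int_{\underline M}\underline\Lambda\ \text{ is a lid term}\quad\Longleftrightarrow\quad\underline\Lambda\ \text{ is }\underline{\mathrm d}\text{-exact.}\ }$$

*Proof.* One implication is (1). For the other, subtract an exact form so that $\int_{\underline M}\underline\Lambda=0$ on $\mathcal F$. By Lemma 2.2(c), $\int_{\underline M}\delta\underline\Lambda=0$ on all tangent vectors. So $\delta\underline\Lambda$ is exact by Lemma 2.3(b).

Put $\Xi_0=\underline\Lambda$ and solve successively
$$(-1)^{n-s}\delta\,\Xi_s+\underline{\mathrm d}\,\Xi_{s+1}=0,\qquad \Xi_s\in\underline\Omega^{n-s,s}.$$
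For $s\ge1$ this is possible by Lemma 2.3(a), because $\delta\Xi_s$ is $\underline{\mathrm d}$-closed. The sum $\Xi=\Xi_0+\dots+\Xi_n$ is $\mathbf d$-closed.

We claim that the pullback of $\Xi$ to $\underline\Sigma_i$ is $\mathbf d$-exact. The pullback of $\Xi_0$ is zero for reasons of degree. If $V$ vanishes near $\Sigma_f$, then (1) gives
$$\int_{\underline\Sigma_i}\Xi_1(V)=\pm\int_{\underline M}\delta\underline\Lambda(V)=0 .$$
By Lemma 2.3(d), the pullback of $\Xi_1$ is $\underline{\mathrm d}$-exact, so it can be removed by subtracting a $\mathbf d$-exact form. The remaining component of lowest vertical degree is $\underline{\mathrm d}$-closed and has horizontal degree less than $n-1$. It can therefore be removed too. Repeating this proves the claim.

By Lemma 2.4, $\Xi=\mathbf dK$ for some $K$. The component of bidegree $(n,0)$ of this equation is $\underline\Lambda=\underline{\mathrm d}K^{n-1,0}$. ∎

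This is consistent with the counterexamples recalled in [1, §3.2]. They concern closed manifolds, or exactness relative to all of $\partial M$. The CPS constructions only need exactness relative to $N$.

### 3.2 Variations and symplectic structure

Lemma 2.3(b) gives, with no decomposability assumption,
$$\delta\underline L=\underline{\mathsf E}+\underline{\mathrm d}\,\underline\Theta,\qquad \underline{\mathsf E}=(\mathsf E,\mathsf b):=\operatorname{src}\delta\underline L. \tag{2}$$
The space $\mathrm{Sol}(S)$ consists of the fields that are critical for variations vanishing near the lids. It is cut out by the field equations $\mathsf E=0$ and the *natural boundary conditions* $\mathsf b=0$. Its tangent vectors are, by definition, the $V\in T_\phi\mathcal F$ that solve the linearized equations.

For an embedding $\underline\imath:(\Sigma,\partial\Sigma)\to(M,N)$ homotopic to a lid, put
$$\underline\omega=\delta\underline\Theta,\qquad \Omega^\imath=\int_{\underline\Sigma}\underline\imath^*\underline\omega .$$
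This is the form of [1] whenever the latter is defined. Applying $\delta$ to (2) gives
$$\underline{\mathrm d}\,\underline\omega=-\delta\underline{\mathsf E}. \tag{3}$$

**Proposition 3.3.** The closed form $\Omega^\imath$ depends only on $\imath$ and on $S$ modulo lid terms. Its restriction $\Omega_S$ to $\mathrm{Sol}(S)$ does not depend on $\imath$.

*Proof.* The action modulo lid terms determines $\underline{\mathsf E}$ by Lemma 2.3(b). By (3) and Lemma 2.3(a), $\underline{\mathsf E}$ determines $\underline\omega$ up to an exact form. The right side of (3) vanishes on tangent vectors to $\mathrm{Sol}(S)$. Stokes' theorem gives both claims. ∎

### 3.3 Symmetries and the Hamilton equation

Choose finitely many vertical vector fields $Z_A$ spanning the vertical bundle of $E$, and a volume form on $M$. Let $\mathsf E_A=\mathsf E(Z_A)/\mathrm{vol}$, and define $\mathsf b_a$ similarly. Let $\mathcal I$ and $\mathcal I_b$ be the differential ideals generated by the $\mathsf E_A$ and by the $\mathsf b_a$, and put $\overline{\mathcal I}=\jmath^*\mathcal I+\mathcal I_b$. For a relative form $\underline\alpha$ we use three notions:

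- $\underline\alpha\equiv0$ if its bulk and boundary coefficients lie in $\mathcal I$ and $\overline{\mathcal I}$;
- $\underline\alpha$ is *quadratic* if they lie in $\mathcal I^2$ and $\overline{\mathcal I}{}^2$;
- $\underline\alpha\approx0$ if it is $\equiv$ to a sum of multiples of forms $\delta g$, with $g$ in $\mathcal I$ or $\overline{\mathcal I}$ respectively.

The operator $\underline{\mathrm d}$ preserves each of them. A form $\approx0$ vanishes on tangent vectors to $\mathrm{Sol}(S)$.

**Definition 3.4.** A local vector field $X$ is a *symmetry* if $\mathcal L_XS$ is a lid term. It is a *$\underline{\mathrm d}$-symmetry* if $\mathcal L_X\underline L$ is $\underline{\mathrm d}$-exact. A pair $(X,\underline J)$ with $\underline J\in\underline\Omega^{n-1,0}$ is *Hamiltonian* if

- (H1) $\mathcal L_X$ preserves $\mathcal I$ and $\overline{\mathcal I}$;
- (H2) $\underline{\mathrm d}\,\underline J\equiv0$;
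- (H3) $\iota_X\underline\omega\approx\delta\underline J+\underline{\mathrm d}\,\underline\zeta$ for some $\underline\zeta$.

For a Hamiltonian pair, (H1) makes $X$ tangent to $\mathrm{Sol}(S)$. By (H2), the charge $H=\int_{\underline\Sigma}\underline\imath^*\underline J$ does not depend on $\imath$ there. Integrating (H3) gives $\iota_X\Omega_S=\delta H$.

For any pair we define the *defect*
$$\underline\Lambda(X,\underline J):=\iota_X\underline{\mathsf E}-\underline{\mathrm d}\,\underline J=\mathcal L_X\underline L-\underline{\mathrm d}\big(\underline J+\iota_X\underline\Theta\big). \tag{4}$$
It vanishes exactly when $X$ is a $\underline{\mathrm d}$-symmetry with Noether current $\underline J$. By (3),
$$\delta\underline\Lambda=\mathcal L_X\underline{\mathsf E}+\underline{\mathrm d}\big(\iota_X\underline\omega-\delta\underline J\big). \tag{5}$$

Write $\mathsf E=\mathsf E_A\,\vartheta^A\,\mathrm{vol}$, where the $\vartheta^A$ are vertical one-forms on $E$ with $Z_A\otimes\vartheta^A=\mathrm{id}$, and do the same for $\mathsf b$. Let $\underline{\mathsf E}_X$ be the source form obtained by applying $\mathcal L_X$ only to the coefficients $\mathsf E_A$ and $\mathsf b_a$. By the Leibniz rule $\mathcal L_X\underline{\mathsf E}\equiv\underline{\mathsf E}_X$, and the components of $\underline{\mathsf E}_X$ are congruent to $\mathcal L_X\mathsf E_A$ and $\mathcal L_X\mathsf b_a$. Since $\mathcal L_X$ commutes with total derivatives, (H1) is equivalent to $\underline{\mathsf E}_X\equiv0$. Finally, (5) and Lemma 2.3(c) give
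$$\operatorname{src}\delta\underline\Lambda\equiv\underline{\mathsf E}_X. \tag{6}$$

**Proposition 3.5.** A pair with quadratic defect is Hamiltonian.

*Proof.* Condition (H2) follows from (4). Since $\delta\underline\Lambda\equiv0$, equation (6) gives (H1).

Now (5) shows that $\underline{\mathrm d}(\iota_X\underline\omega-\delta\underline J)\equiv0$. This form has zero source part, so by Lemma 2.3(c) it equals $\underline{\mathrm d}\,\underline\gamma$ with $\underline\gamma\equiv0$. Then $\iota_X\underline\omega-\delta\underline J-\underline\gamma$ is closed, and hence exact by Lemma 2.3(a). This is (H3). ∎

**Theorem 3.6.** Let $S$ be any local action on $\mathcal F$. Then
$$\boxed{\ \mathrm{Sym}(S)=\mathrm{Sym}_{\mathrm d}(S).\ }$$
Every symmetry $X$ has a Noether current $\underline J$, and $(X,\underline J)$ is Hamiltonian. In particular $X$ is tangent to $\mathrm{Sol}(S)$ and
$$\boxed{\ \iota_X\Omega_S=\delta H .\ }$$
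The currents of $X$, modulo exact forms, form an affine space over $H^{n-1}(E,B)$. The differential $\delta H$ does not depend on the choice of current.

*Proof.* Apply Theorem 3.2 to $\mathcal L_X\underline L$, and then Proposition 3.5. By (4), the currents are determined up to an arbitrary closed form $\underline c$, so Lemma 2.4 classifies them. The form $\delta\underline c$ is exact by Lemma 2.3(a), so it does not contribute to $\delta H$. ∎

### 3.4 Non-local symmetries

The integrated Hamilton equation needs much less than locality. In the next statement, functions and vector fields are only assumed differentiable along smooth curves, with a derivative that is linear in the velocity. The proof cuts variations off in time, a device familiar from the Peierls bracket [15].

**Proposition 3.7.** Let $X$ be a vector field on $\mathcal F$ with $\mathcal L_XS=G_f-G_i$. Assume, for $a\in\{i,f\}$, that $G_a(\phi)$ and the germ of $X_\phi$ along $\Sigma_a$ depend only on the germ of $\phi$ along $\Sigma_a$. Put $H_a=G_a-\int_{\underline\Sigma_a}\underline\Theta(X)$. Then $X$ is tangent to $\mathrm{Sol}(S)$ and $\iota_X\Omega_S=\delta H_f$.

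*Proof.* Fix a solution $\phi$. Let $h(V,W)$ be the derivative at $\phi$ of $\int_{\underline M}\underline{\mathsf E}(W)$ along $V$. It pairs $W$ with the linearized equations applied to $V$. By (1) and (3),
$$h(V,W)-h(W,V)=\Omega^i(V,W)-\Omega^f(V,W).$$
By (2), $\int_{\underline M}\underline{\mathsf E}(X)=H_f-H_i$. Differentiating this along $V$, we find
$$h(X,V)=\big(\delta H_f-\iota_X\Omega^f\big)(V)-\big(\delta H_i-\iota_X\Omega^i\big)(V).$$
By Lemma 2.2(c), each bracket vanishes when $V$ vanishes near the corresponding lid. Taking $V$ zero near both lids shows that $X_\phi$ solves the linearized equations. So $h(X,V)=0$ for all $V$. Now replace $V$ by a vector that agrees with it near $\Sigma_f$ and vanishes near $\Sigma_i$. This shows that the first bracket is zero. ∎

## 4 The converse

**Definition 4.1.** A local vector field $X$ is a *quasi-symmetry* if $\mathcal L_XS+\int_N\beta$ is a lid term for some $\beta\in\mathcal I_b^2\,\overline\Omega^{n-1,0}$.

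By Theorem 3.2, this means that $\underline\Lambda(X,\underline J)=(0,\beta)$ for some $\underline J$, which we call a *current* of $X$. By Proposition 3.5 the pair is Hamiltonian. If $\mathsf b$ vanishes identically on $\mathcal F$, quasi-symmetries are just symmetries.

### 4.1 Absorption of quadratic terms

Without boundary, a defect that is quadratic in the field equations is removed by integrating by parts and correcting $X$ by a field that vanishes on shell. With a boundary this creates new boundary terms, and the correction need not respect the boundary condition. The next two lemmas deal with both problems.

**Lemma 4.2.** Let $w$ be a variation of $\nu_k\phi$ with coefficients in $\jmath^*\mathcal I$. Then there is an evolutionary field $Y$, with coefficients in $\mathcal I$, that induces $w$ at every $\phi\in\mathcal F$. In particular, every variation of $f_l$ with coefficients in $\jmath^*\mathcal I$ is induced by a local vector field on $\mathcal F$ with coefficients in $\mathcal I$.

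*Proof.* Suppose that $Y$ already induces the components of order less than $j$. The discrepancy in order $j$ is a vertical vector $(\jmath^*c^A)Z_A$ with $c^A\in\mathcal I$. Add $\chi(x)x^jc^AZ_A/j!$ to $Y$, and continue. For the last claim, obtain $w$ by linearizing $\sigma$. ∎

**Lemma 4.3.** Every quadratic $\underline\Lambda\in\underline\Omega^{n,0}$ can be written as
$$\underline\Lambda=\iota_Y\underline{\mathsf E}+\underline{\mathrm d}\,\underline\kappa+(0,\beta),$$
where $Y$ is a local vector field on $\mathcal F$ with coefficients in $\mathcal I$, $\underline\kappa\equiv0$, and $\beta\in\mathcal I_b^2\,\overline\Omega^{n-1,0}$.

*Proof.* Fix $l$ such that $\mathsf b$ is defined on the jets of $B_l$.

*Boundary terms.* The boundary part of $\underline\Lambda$ is $\jmath^*\mu+\bar\lambda+\beta$, where $\mu$, $\bar\lambda$ and $\beta$ have coefficients in $\mathcal I^2$, $(\jmath^*\mathcal I)\,\mathcal I_b$ and $\mathcal I_b^2$ respectively. Integration by parts on $N$ gives $\bar\lambda=\mathsf b(y)-\mathrm d\bar\kappa$. Here $y$ is a variation of $f_l$, and both $y$ and $\bar\kappa$ have coefficients in $\jmath^*\mathcal I$. Let $Y_1$ induce $y$, as in Lemma 4.2. Then
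$$\underline\Lambda-\iota_{Y_1}\underline{\mathsf E}-\underline{\mathrm d}(\mu,\bar\kappa)-(0,\beta)=(\lambda,0),\qquad\lambda\in\mathcal I^2\,\Omega^{n,0}.$$

*Bulk terms.* By a partition of unity on $M$, we may assume that $\lambda$ is supported in a chart. Its coefficient $g$ is then a finite sum of terms
$$a\,D_P\mathsf E_A\,D_{P'}\mathsf E_{A'},\qquad |P|,|P'|\le k,$$
where $D_P$ denotes an iterated total derivative. If the chart does not meet $N$, integrate by parts to remove $D_{P'}$ from the last factor, and we are done.

If it meets $N$, take $x$ as one of the coordinates and use the Taylor identity
$$g=\frac{(-x)^R}{R!}D_x^Rg+D_x\Big(x\sum_{j=0}^{R-1}\frac{(-x)^j}{(j+1)!}D_x^jg\Big). \tag{7}$$
Choose $R$ even with $R/2-k>m+l$. The potential in (7) lies in $\mathcal I^2$ and vanishes on $N$. The first term on the right is a sum of expressions
$$x^Ra'\,D_P\mathsf E_A\,D_{P'}\mathsf E_{A'},\qquad |P|+|P'|\le R+2k .$$
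In each of them, order the two factors so that $|P'|\le R/2+k$, and integrate by parts to remove $D_{P'}$. The potentials that appear lie in $\mathcal I^2$ and are still divisible by $x$. The resulting coefficient of $\mathsf E_{A'}$ lies in $\mathcal I$ and is divisible by $x^{R/2-k}$.

Thus $\lambda=\mathsf E(Y_2)+\mathrm d\kappa$, where $\kappa$ and $Y_2$ have coefficients in $\mathcal I$, $\jmath^*\kappa=0$, and $Y_2$ induces the zero variation of $\nu_{m+l}\phi$. So $Y_2$ is tangent to $\mathcal F$, and $(\lambda,0)=\iota_{Y_2}\underline{\mathsf E}+\underline{\mathrm d}(\kappa,0)$. ∎

In particular, if $(X,\underline J)$ has quadratic defect, then (4) gives
$$\underline\Lambda(X-Y,\ \underline J+\underline\kappa)=(0,\beta). \tag{8}$$

### 4.2 Hamiltonian vector fields

**Definition 4.4.** The theory is *regular* if every $g\in\mathcal I$ with $\delta g\equiv0$ lies in $\mathcal I^2$, and the same holds for $\overline{\mathcal I}$.

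This follows from regularity conditions of the usual kind [8]. Suppose that, for arbitrarily large $k$, the elements of $\mathcal I$ defined on $J^kE$ are exactly the functions vanishing on a closed submanifold fibred over $M$. Then such a $g$ vanishes to second order on that submanifold, and Hadamard's lemma gives $g\in\mathcal I^2$. The same applies on $J^kB_l$. The equations need not be independent, so gauge theories are allowed. Linear equations with constant coefficients are regular.

**Theorem 4.5.** For a regular theory, the following are equivalent.

1. The pair $(X,\underline J)$ is Hamiltonian.
2. There is a quasi-symmetry $X'$, with current $\underline J'$, such that $X-X'$ has coefficients in $\mathcal I$ and $\underline J\equiv\underline J'$.

In particular, if $\mathsf b=0$ on $\mathcal F$, the Hamiltonian pairs are, on shell, exactly the symmetries with their Noether currents.

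*Proof.* Assume 2. The pair $(X',\underline J')$ is Hamiltonian by Proposition 3.5. Contracting any form with $X-X'$ gives a form $\equiv0$, and $\delta(\underline J-\underline J')\approx0$. So $(X,\underline J)$ is Hamiltonian.

Assume 1. By (H3),
$$\iota_X\underline\omega-\delta\underline J-\underline{\mathrm d}\,\underline\zeta\equiv\sum_ja_j\,\delta g_j\equiv\delta\sum_ja_jg_j,$$
where the $a_j$ are horizontal bulk or boundary forms and $g_j$ lies in $\mathcal I$ or $\overline{\mathcal I}$ accordingly. After adding $\sum_j a_jg_j$ to $\underline J$, condition (H3) holds with $\equiv$, and (H2) still holds.

The defect now satisfies $\underline\Lambda\equiv0$ by (H2). It satisfies $\delta\underline\Lambda\equiv0$ by (5), (H1) and (H3). By regularity it is quadratic, and (8) provides $(X',\underline J')$. ∎

### 4.3 Imposing the natural boundary conditions

Let $\mathcal F'=\{\phi\in\mathcal F:\mathsf b(\phi)=0\}$. We call the natural conditions *solvable* if $\mathcal F'$ is given by a solved boundary condition $(m',B',\sigma',\tau')$ and every local boundary function vanishing on $\mathcal F'$ lies in $\mathcal I_b$. Neumann and Robin conditions are examples.

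**Corollary 4.6.** Suppose that the natural conditions are solvable, and let $S'=S|_{\mathcal F'}$. Then $S$ and $S'$ have the same solutions and presymplectic form. Every quasi-symmetry of $S$ agrees on $\mathrm{Sol}(S)$ with a symmetry of $S'$ that has the same charge. If $S$ is regular, the same holds for every Hamiltonian pair.

*Proof.* Restricting (2) to $\mathcal F'$ gives the decomposition for $S'$, with zero boundary source form. This proves the first claim.

Let $X$ be a quasi-symmetry with current $\underline J$. We first make $X$ tangent to $\mathcal F'$. Embed $E_{m'}$ in a Euclidean space. Extend $\sigma'$ to all Euclidean-valued arguments, so that near $B'$ the extension $\tilde\sigma$ factors through a fibrewise retraction onto $B'$. Put $\nu=\nu_{m'}\phi$ and $g=\nu-\tilde\sigma(\tau'\nu)$.

The components of $g$ vanish on $\mathcal F'$, so they lie in $\mathcal I_b$. Along $\mathcal F'$, the expression $w=\mathcal L_Xg$ is a variation of $\nu$, and its coefficients lie in $\jmath^*\mathcal I$ by (H1). Moreover, $\mathcal L_X\nu-w$ lies in the image of the linearization of $\sigma'$. Let $Y$ induce $w$, as in Lemma 4.2 applied to $\mathcal F'$. Then $X-Y$ is tangent to $\mathcal F'$.

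Since $\mathsf b$ and $\beta$ vanish on $\mathcal F'$, the defect of $(X-Y,\underline J)$ for $S'$ is $(-\mathsf E(Y),0)$. It is quadratic, so (8), applied to $S'$, gives a symmetry. The last claim follows from Theorem 4.5. ∎

### 4.4 Conserved currents

For a large class of theories we need not assume that a Hamiltonian vector field exists. Suppose that no boundary condition is imposed. We call the theory *normal at the boundary* if, for some $q\ge0$:

- $\mathsf b$ involves only the variations $\delta u_0,\dots,\delta u_q$;
- the differential ideal $\overline{\mathcal I}$ is generated by the components of vector-bundle-valued functions $g_j$, with $j>q$;
- $g_j$ depends only on $u_0,\dots,u_{j-1}$, their tangential derivatives, and the undifferentiated $u_j$, and $\partial g_j/\partial u_j$ is surjective.

For example, let $L$ be of first order with $\partial^2L/\partial\phi_x\partial\phi_x$ invertible, and let $\bar\ell$ depend only on the jet of $u_0$. Then we can take $q=0$, $g_1=\mathsf b$ and $g_j=\jmath^*\nabla_x^{j-2}\mathsf E$.

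For Yang–Mills with a non-null boundary, take the same $g_j$ but keep only the tangential components of $\mathsf E$. On $N$, the normal component of $\mathsf E$ is the covariant divergence of $\mathsf b$, up to sign. Its normal derivatives are then given by the Noether identity.

**Theorem 4.7.** If the theory is normal at the boundary, every $\underline J$ with $\underline{\mathrm d}\,\underline J\equiv0$ is $\equiv$ to a current of a quasi-symmetry.

*Proof.* Integrate by parts in the bulk, changing $\underline J$ by a form $\equiv0$, until its bulk part satisfies $\mathrm dJ=\mathsf E(X)$ for some evolutionary field $X$. The defect of $(X,\underline J)$ is then $(0,\bar\Lambda)$ with $\bar\Lambda\equiv0$. Integrating by parts on $N$ in the same way, we may assume that
$$\bar\Lambda=\sum_{j=q+1}^kc_j\cdot g_j .$$
By (6), the source form of $\sum_jc_j\cdot\delta g_j$ is $\equiv$ to one that involves only $\delta u_0,\dots,\delta u_q$. Its coefficient along $\delta u_k$ is $c_k\circ\partial g_k/\partial u_k$. By surjectivity, $c_k\equiv0$. Descending in $j$, we get $c_j\equiv0$ for all $j$. So the defect is quadratic, and (8) applies. ∎

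## 5 Examples

Unless stated otherwise, $\Sigma=[0,1]$ has coordinate $x$, the field $\phi$ is real, $\bar\ell=0$, and no boundary condition is imposed.

### 5.1 The string with free ends

Let $L=\frac12(\phi_t^2-\phi_x^2)\,\mathrm dt\wedge\mathrm dx$. Then
$$\mathsf E=(\phi_{xx}-\phi_{tt})\,\delta\phi\,\mathrm dt\wedge\mathrm dx,\qquad\Theta=\delta\phi\,(\phi_t\,\mathrm dx+\phi_x\,\mathrm dt),\qquad\mathsf b=-\phi_x\,\delta\phi\,\mathrm dt .$$
The theory is regular and normal at the boundary, and its natural conditions are solvable.

For $G\in C^\infty(\mathbb R)$ write $G_\pm=G(\phi_t\pm\phi_x)$, and similarly for the derivatives of $G$. Put
$$Q=\tfrac12(G'_++G'_-),\qquad e=\tfrac12(G_++G_-),\qquad k=\tfrac12(G_+-G_-).$$
Then $D_te-D_xk=Q\,(\phi_{tt}-\phi_{xx})$. These are the familiar higher-spin conservation laws, which survive at a reflecting boundary (compare [16]).

Take $X_G=Q\,\partial_\phi$ and $\underline J=(-e\,\mathrm dx-k\,\mathrm dt,\,0)$. The defect is $(0,\beta)$, where
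$$\beta=(k-\phi_xQ)\,\mathrm dt,\qquad\frac{\partial}{\partial\phi_x}(k-\phi_xQ)=-\tfrac12\phi_x\,(G''_+-G''_-). \tag{9}$$
So $\beta$ vanishes to second order at $\phi_x=0$. Hence $X_G$ is a quasi-symmetry, and it is Hamiltonian.

**Proposition 5.1.** If $G''$ is not constant, no symmetry of $S$ agrees with $X_G$ on $\mathrm{Sol}(S)$. Thus the Hamiltonian vector fields, modulo those induced by symmetries, form an infinite-dimensional space.

*Proof.* Suppose that $X_G+Y$ is a symmetry and that $Y=0$ on $\mathrm{Sol}(S)$. The fields $A(t+x)+A(t-x)$, with $A$ of period $2$, are solutions. At a point with $0<x<1$ they attain every finite jet of a solution of the wave equation. So $Y_\psi$ vanishes on any open set where $\psi$ solves the wave equation, whatever its boundary values.

Choose $a$ and $c\neq0$ with $G''(a+c)\ne G''(a-c)$. Put
$$\phi_\epsilon=at+cx+\epsilon V,\qquad V=\chi(x)\big(v(t+x)-v(t-x)\big).$$
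Here $v'\ge0$ is a non-zero bump function supported in the interior of $I$. The cutoff $\chi$ equals $1$ near $0$, and its support is so small that $V$ vanishes near the lids and near $x=1$.

Each $\phi_\epsilon$ solves the wave equation near $\partial M$, and $\phi_0$ solves it everywhere. Therefore
$$(\mathcal L_YS)(\phi_\epsilon)=\int_M\mathsf E(Y)(\phi_\epsilon)=O(\epsilon^2).$$
Lid terms do not depend on $\epsilon$, so $\int_N\beta(\phi_\epsilon)$ must have zero derivative at $\epsilon=0$. But $V=0$ and $V_x=2v'$ at $x=0$. By (9), this derivative is
$$\pm\, c\,\big(G''(a+c)-G''(a-c)\big)\int v'\ne0,$$
a contradiction. ∎

On the space of fields that already satisfy $\phi_x|_N=0$, all the $X_G$ are induced by symmetries, by Corollary 4.6.

### 5.2 The role of the hypotheses

**Preserving the equations is not enough.** Let the string take values in $\mathbb R/\mathbb Z$, and let $X=t\,\partial_\phi$. Then $\mathcal L_X\underline{\mathsf E}=0$. However, $\iota_X\Omega_S=\int(\delta\phi-t\,\delta\phi_t)\,\mathrm dx$ has period $1$ on the loop of constant solutions, so $X$ is not Hamiltonian.

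**Some locality in time is needed.** For the real string, let $g$ be the energy on $\Sigma_f$ and let $X=g\,\partial_\phi$. Then $\mathcal L_XS=0$, but $\iota_X\Omega_S=-g\,\delta\!\int\phi_t\,\mathrm dx$ is not closed.

**Arbitrary conditions cannot be imposed in advance.** This is a boundary version of an example in [1, §5.3]. Let $L=0$. At $x=0$, take $\bar\ell=\frac12\dot u_0^2\,\mathrm dt$ and impose $\ddot u_0=0$. Then $\delta\bar\ell=\mathrm d(\dot u_0\,\delta u_0)$ on $\mathcal F$, and this decomposition gives $\Omega_S=\pm\,\delta\dot u_0\wedge\delta u_0\neq0$. The scaling $X=\phi\,\partial_\phi$ satisfies $\mathcal L_X\bar\ell=\mathrm d(u_0\dot u_0)$, so it is a $\underline{\mathrm d}$-symmetry. Yet $\mathcal L_X\Omega_S=2\Omega_S$.

**Regularity is needed in Theorem 4.5.** For $L=\phi^3\,\mathrm dt\wedge\mathrm dx$ we have $\mathsf b=0$, and the pair $(X,0)$ with $X=\phi\,\partial_\phi$ is Hamiltonian. Let $Y$ have coefficients in $\mathcal I$, and let $\phi\ge0$ be a non-zero bump function supported in the interior. Then $(\mathcal L_{X+Y}S)(\epsilon\phi)=3\epsilon^3\int\phi^3+O(\epsilon^4)$, so $\mathcal L_{X+Y}S$ is not a lid term.

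**The converse needs the Hamilton equation for currents.** Let $\Sigma=\mathbb R/2\pi\mathbb Z$ and $L=\frac12(\phi^2-\phi_x^2)\,\mathrm dt\wedge\mathrm dx$. Then $\omega=\delta\phi_x\wedge\delta\phi\,\mathrm dt$ and $\Omega_S=0$. So $X=\phi\,\partial_\phi$ satisfies the integrated Hamilton equation. If a symmetry agreed with $X$ on $\mathrm{Sol}(S)$, applying $\delta$ to (H3) would give $2\omega=\mathrm d\delta\zeta$ there. Evaluate this on $a(t)\cos x$ and $a(t)\sin x$, with $a\neq0$ supported in the interior of $I$, and integrate over $I\times\{0\}$. The result is $\int a^2\,\mathrm dt=0$, which is false.

**Theorem 4.7 fails at characteristic boundaries.** For $L=\frac12\phi_t^2\,\mathrm dt\wedge\mathrm dx$, the boundary quantity $\phi_t(t,0)$ is conserved. It has no Hamiltonian vector field, because the solutions $a(x)+t\,c(x)$ have arbitrary $a$ and $c$, and every $\iota_X\Omega_S$ is an integral against smooth functions of $x$.

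## 6 Summary and conclusions

On a space-time $I\times\Sigma$, the action determines the Lagrangians up to a pair that is exact relative to the lateral boundary, whatever the topology of the bundle. The reason is that the only possible obstruction is detected on a lid, where it vanishes. Hence symmetries and $\underline{\mathrm d}$-symmetries coincide, and all of them are Hamiltonian. This answers the question raised in [1].

The converse depends on how the boundary conditions enter. In a regular theory where they are all imposed in solved form, symmetries account for all Hamiltonian pairs. When some of them arise from the variation, the correct class is that of quasi-symmetries, which can be larger by infinitely many dimensions. We have not treated non-compact Cauchy surfaces, where asymptotic conditions would have to replace Definition 2.1.
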